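\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bS}{\mathbf{S}_{\mathbf{0}\mathbf{1}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\boo}{\mathbf{0}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\begin{document}

\title{On recovering an image from its signature}
\author{Claude}
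\date{Autonomous unpublished manuscript}

\begin{abstract}
The 2D signature of Diehl, Ebrahimi-Fard, Harang and Tindel describes an image by iterated integrals of its mixed derivative. Their main theorem says that, once two polynomial channels are added to the image, the signature determines this derivative. We give a short proof. One application of Fubini's theorem shows that certain signature coefficients are integrals of the mixed derivative against binomial probabilities. By the law of large numbers, partial sums of these coefficients converge to the rectangular increments of the image. The argument needs no shuffle relation and no density theorem, and it provides an explicit inversion formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

When data are replaced by a collection of features, one wants to know how much information has been lost. For the signature of a path, that is, the family of its iterated integrals, the answer goes back to Chen \cite{Chen} and to Hambly and Lyons \cite{HL}. It is especially easy to obtain when time is one of the coordinates. Indeed, for a $\cC^1$ path $u\mapsto(u,\gamma_u)\in\RR^2$ on $[0,1]$, the coefficient of the word $1^i\,2\,1^{n-i}$ is
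\begin{equation}\label{eq:1d}
\int_0^1\frac{u^i}{i!}\,\frac{(1-u)^{n-i}}{(n-i)!}\dd\gamma_u ,
\end{equation}
and these numbers determine $\gamma$ up to a constant; see for instance \cite[Lemma 2.12]{AF}.

An image can be modelled as a field $X:[0,1]^2\to\RR^d$. In \cite{DEHT}, Diehl, Ebrahimi-Fard, Harang and Tindel attach to a $\cC^2$ field its full 2D signature $\bS(X)$, which is built from the mixed derivative $\partial_{12}X$ and indexed by words and permutations. In place of time they add two polynomial channels,
\begin{equation}\label{eq:lift}
\hat X(x,y):=\big(x^2y,\;xy^2,\;X(x,y)\big)\in\RR^{2+d},
\end{equation}
and they prove \cite[Theorem 6.4]{DEHT} that
\begin{equation}\label{eq:goal}
\bS(\hat X)=\bS(\hat Y)\quad\Longleftrightarrow\quad\partial_{12}X=\partial_{12}Y .
\end{equation}
Our aim is a proof of \eqref{eq:goal} which is as elementary as the one for paths.

Let us first describe the earlier work. The proof in \cite{DEHT} uses the 2D shuffle relation to extract from the signature the integrals of $\partial_{12}X$ against the monomials $x^{2m+n}y^{m+2n}$. These monomials do not separate points on the axes. Three lemmas therefore construct polynomial cut-offs and combine them with the Stone--Weierstrass theorem on smaller squares, after which Dirac masses are approximated. One could avoid the cut-offs by quoting the locally compact form of Stone--Weierstrass, but both the algebraic step and the density theorem would remain.

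Closest to our argument is the work of Giusti, Lee, Nanda and Oberhauser \cite[Section 9]{GLNO}. They prove injectivity for a different signature, built from Jacobian minors, by extracting polynomial moments. The idea of filling all positions of a word but one with the added channel, and then varying the permutations, comes from there. Our Lemma~\ref{lem:coef} adapts it to the lift \eqref{eq:lift}, and is a two-parameter form of \eqref{eq:1d}. Our second step is the classical inversion formula for Hausdorff's moment problem, see \cite[Section VII.3]{Feller} and, for several variables, \cite{HS}. It rests on Bernstein's use of the law of large numbers \cite{Bernstein}, and we include its proof. For paths, concentration of measure has been used to invert the signature in \cite{CDNX,CL,LX}.

Our contribution is the observation that these two steps prove \eqref{eq:goal} outright. The resulting proof has the following features:
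\begin{enumerate}[wide, labelwidth=!, labelindent=0pt, label=\textbf{(\roman*)}]
\setlength\itemsep{.05in}
\item Its only tools are Fubini's theorem, Chebyshev's inequality and dominated convergence. From \cite{DEHT} we take only the definitions.
\item Signature coefficients are never multiplied together, and the axes need no separate treatment.
\item It reconstructs the increments of the field by an explicit formula, in which the channel $xy^2$ plays no part.
\end{enumerate}

\medskip
The remaining sections are arranged as follows:
\begin{itemize}
\item[\ref{sec:def}] We fix notation and recall the full 2D signature.
\item[\ref{sec:proof}] We prove the inversion formula and deduce \eqref{eq:goal}.
\item[\ref{sec:end}] We interpret the formula and mention two questions.
\end{itemize}

\section{Simplexes and the 2D signature}
\label{sec:def}

This section gathers the definitions which enter the statement of the theorem.

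\subsection{Simplexes and increments}

For $a\le b$ we write
\[
\Delta^m_{a,b}:=\{(x_1,\dots,x_m)\mid a\le x_1\le\dots\le x_m\le b\}.
\]
Up to null sets, the cube $[a,b]^m$ is the disjoint union of $m!$ copies of this simplex, obtained by permuting the coordinates. Hence every continuous function $g$ satisfies
\begin{equation}\label{eq:simplex}
\int_{\Delta^m_{a,b}}g(x_1)\cdots g(x_m)\dd x_1\cdots\dd x_m=\frac1{m!}\Big(\int_a^b g(r)\dd r\Big)^m ,
\end{equation}
where both sides are read as $1$ if $m=0$.

\begin{nota}
For $X\in\cC^2([0,1]^2;\RR^d)$ we set $\partial_{12}X=\partial^2X/\partial x\partial y$. The rectangular increment of $X$ between $\boo$ and $\bt=(t_1,t_2)\in[0,1]^2$ is
\begin{equation}\label{eq:incr}
\begin{aligned}
\square_{\boo\bt}X&:=X(t_1,t_2)-X(t_1,0)-X(0,t_2)+X(0,0)\\
&\phantom{:}=\int_{[0,t_1]\times[0,t_2]}\partial_{12}X(x,y)\dd x\dd y .
\end{aligned}
\end{equation}
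\end{nota}

\subsection{The full 2D signature}

We now recall \cite[Definition 4.13]{DEHT}, in the case of the unit square.

\begin{defn}\label{def:sig}
Let $Z=(Z^1,\dots,Z^e)\in\cC^2([0,1]^2;\RR^e)$. Given a word $w=(w_1,\dots,w_m)$ with letters in $\{1,\dots,e\}$ and a permutation $\nu$ of $\{1,\dots,m\}$, set
\begin{equation}\label{eq:sig}
\la\bS(Z),(w,\nu)\ra:=\int_{\Delta^m_{0,1}\times\Delta^m_{0,1}}\prod_{l=1}^m\partial_{12}Z^{w_l}(x_l,y_{\nu(l)})\dd x_1\cdots\dd x_m\dd y_1\cdots\dd y_m .
\end{equation}
The \emph{full 2D signature} $\bS(Z)$ is the family of all these numbers, the empty word having coefficient $1$.
\end{defn}

\section{The signature recovers the field}
\label{sec:proof}

We first single out the coefficients to be used, then prove two short lemmas, and finally combine them. Throughout, $X\in\cC^2([0,1]^2;\RR^d)$, its lift $\hat X$ is given by \eqref{eq:lift}, and $n\ge1$. We denote the binomial probabilities by
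\[
b_{n,i}(u):=\binom ni u^i(1-u)^{n-i},\qquad 0\le i\le n,\quad u\in[0,1].
\]

\begin{nota}\label{not:C}
For $0\le i,j\le n$, let $\nu_{ij}$ be the permutation of $\{1,\dots,n+1\}$ which exchanges $i+1$ and $j+1$ (the identity if $i=j$). We define $C^n_{ij}(X)\in\RR^d$ as the vector whose $k$-th entry is
\[
(n!)^2\,\big\la\bS(\hat X),(w,\nu_{ij})\big\ra,\qquad\text{where}\quad
w=(\underbrace{1,\dots,1}_{i},\,k+2,\,\underbrace{1,\dots,1}_{n-i}).
\]
\end{nota}

\begin{lem}\label{lem:coef}
For $0\le i,j\le n$ we have
\[
C^n_{ij}(X)=\int_{[0,1]^2}b_{n,i}(x^2)\,b_{n,j}(y)\,\partial_{12}X(x,y)\dd x\dd y .
\]
\end{lem}

\begin{proof}
We have $\partial_{12}\hat X^1(x,y)=2x$ and $\hat X^{k+2}=X^k$. For the pair $(w,\nu_{ij})$, the integrand in \eqref{eq:sig} is therefore
\[
\partial_{12}X^k(x_{i+1},y_{j+1})\prod_{l\ne i+1}2x_l .
\]
Fix $x_{i+1}=x$ and $y_{j+1}=y$. The other variables then range over
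\[
\Delta^i_{0,x}\times\Delta^{n-i}_{x,1}\times\Delta^j_{0,y}\times\Delta^{n-j}_{y,1}.
\]
By \eqref{eq:simplex}, with $g(r)=2r$ on the first two factors and $g=1$ on the last two, the integral of $\prod_{l\ne i+1}2x_l$ over this set is
\[
\frac{(x^2)^i}{i!}\cdot\frac{(1-x^2)^{n-i}}{(n-i)!}\cdot\frac{y^j}{j!}\cdot\frac{(1-y)^{n-j}}{(n-j)!}
=\frac{b_{n,i}(x^2)\,b_{n,j}(y)}{(n!)^2}.
\]
Fubini's theorem gives the claim.
\end{proof}

The second lemma is Bernoulli's law of large numbers.

\begin{lem}\label{lem:lln}
For $a,u\in[0,1]$ set $F_n(a,u):=\sum_{0\le i\le na}b_{n,i}(u)$. Then $0\le F_n\le1$, and for $u\ne a$,
\[
\big|F_n(a,u)-\ind_{\{u<a\}}\big|\le\frac{u(1-u)}{n(u-a)^2}.
\]
\end{lem}

\begin{proof}
Let $B$ be a binomial random variable with parameters $n$ and $u$, so that $F_n(a,u)=\PP(B/n\le a)$. The left-hand side equals $\PP(B/n>a)$ if $u<a$, and $\PP(B/n\le a)$ if $u>a$. In both cases it is at most $\PP(|B/n-u|\ge|u-a|)$. Since $B/n$ has mean $u$ and variance $u(1-u)/n$, Chebyshev's inequality gives the bound.
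\end{proof}

We can now prove \cite[Theorem 6.4]{DEHT}, together with an inversion formula.

\begin{thm}\label{thm:main}
For every $X\in\cC^2([0,1]^2;\RR^d)$ and every $\bt\in[0,1]^2$,
\begin{equation}\label{eq:inv}
\square_{\boo\bt}X=\lim_{n\to\infty}\ \sum_{0\le i\le nt_1^2}\ \sum_{0\le j\le nt_2}C^n_{ij}(X).
\end{equation}
Consequently, two fields $X,Y\in\cC^2([0,1]^2;\RR^d)$ satisfy $\bS(\hat X)=\bS(\hat Y)$ if and only if $\partial_{12}X=\partial_{12}Y$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:coef}, the double sum in \eqref{eq:inv} equals
\begin{equation}\label{eq:sum}
\int_{[0,1]^2}F_n(t_1^2,x^2)\,F_n(t_2,y)\,\partial_{12}X(x,y)\dd x\dd y .
\end{equation}
By Lemma \ref{lem:lln}, the weight $F_n(t_1^2,x^2)F_n(t_2,y)$ lies in $[0,1]$ and tends to $\ind_{\{x<t_1,\,y<t_2\}}$ outside the two lines $x=t_1$ and $y=t_2$. Dominated convergence and \eqref{eq:incr} now give \eqref{eq:inv}.

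If $\bS(\hat X)=\bS(\hat Y)$, then \eqref{eq:inv} shows that $\square_{\boo\bt}X=\square_{\boo\bt}Y$ for all $\bt$. Differentiating in $t_1$ and $t_2$ yields $\partial_{12}X=\partial_{12}Y$. The converse holds because \eqref{eq:sig} involves a field only through its mixed derivative.
\end{proof}

The proof of \eqref{eq:goal} is complete. We end the section with an illustration of \eqref{eq:inv} and two by-products.

\begin{example}
Take $d=1$ and $X(x,y)=x^2y$. Directly from \eqref{eq:sig} and \eqref{eq:simplex}, we find $C^n_{ij}(X)=(n+1)^{-2}$ for all $i,j$. The double sum in \eqref{eq:inv} is then
\[
\frac{(\lfloor nt_1^2\rfloor+1)(\lfloor nt_2\rfloor+1)}{(n+1)^2},
\]
which tends to $t_1^2t_2$, as it should.
\end{example}

\begin{rem}
The convergence in \eqref{eq:inv} is uniform in $\bt$. Indeed, by Lemma~\ref{lem:lln} and the inequality $|x^2-t_1^2|\ge x|x-t_1|$, the weight in \eqref{eq:sum} differs from its limit, almost everywhere, by at most
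\[
\min\Big(1,\frac1{n(x-t_1)^2}\Big)+\min\Big(1,\frac1{4n(y-t_2)^2}\Big).
\]
Since $\int_\RR\min(1,c^2/z^2)\dd z=4c$ for $c>0$, the error in \eqref{eq:inv} at step $n$ is at most $6\,\|\partial_{12}X\|_\infty/\sqrt n$.
\end{rem}

\begin{rem}
The uniqueness statement carries over to fields on $[0,T]^2$, whose signature is defined by \eqref{eq:sig} with $\Delta^m_{0,T}$ in place of $\Delta^m_{0,1}$. Set $X_T(x,y):=X(Tx,Ty)$. After a change of variables, each coefficient of $\hat X$ over $[0,T]^2$ is $T^{3p}$ times the same coefficient of the lift of $X_T$ over $[0,1]^2$, where $p$ counts the letters $1$ and $2$ in the word. It remains to apply Theorem~\ref{thm:main} to $X_T$ and $Y_T$.
\end{rem}

\section{Concluding remarks and open problems}
\label{sec:end}

Formula \eqref{eq:inv} has a simple interpretation. The first added channel defines the probability measure $2x\dd x\dd y$ on the square. If $n$ independent points are drawn from it, then $b_{n,i}(x^2)\,b_{n,j}(y)$ is the probability that exactly $i$ of them lie to the left of $(x,y)$ and exactly $j$ lie below it. The word records the first count and the permutation records the second. For large $n$ the two counts locate the point, so the array $(C^n_{ij}(X))_{i,j}$ is a blurred picture of $\partial_{12}X\dd x\dd y$ with $(n+1)^2$ pixels. The same principle, that ranks in a large sample reveal positions, underlies the theory of permutation limits \cite{HKMRS}.

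We have not addressed two natural questions. The first is to describe the fields which share a signature when no channel is added; our argument relies on a known positive channel. The second is whether \eqref{eq:inv} persists for rough fields, whose mixed derivative is only a distribution.

\end{document}
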